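\documentclass[fleqn,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the stability criterion for Abrikosov lattices\\
under gauge-periodic perturbations}
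\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Sigal and Tzaneteas on the time-dependent
Ginzburg-Landau equations: near the second critical field, an Abrikosov lattice of
any shape $\tau$ is asymptotically stable under gauge-periodic perturbations if
$\kappa^2>\frac12(1-\frac1{\beta(\tau)})$, and unstable if the inequality is reversed.
Here $\beta(\tau)$ is the Abrikosov constant. After a change of scale, the energy
converges to a combination of three squares, from which the signature of the Hessian
is read off. A single differential inequality for the energy then gives both
stability and instability. The proof needs no spectral perturbation theory and no
linearized evolution. It treats every gauge and all admissible relaxation
coefficients at once.
\end{abstract}

\section{Introduction}

\subsection{Background}

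Near the second critical field $H_{c2}=\kappa^2$, the Ginzburg-Landau equations of
superconductivity have solutions whose vortices form a lattice. They were found by
Abrikosov \cite{Abr} and constructed rigorously in \cite{Odeh,BGT,Dut,TS}. Sigal and
Tzaneteas \cite{ST} studied their evolution under perturbations with the periodicity
of the lattice. They showed that the outcome is decided by the sign of
\begin{equation}\label{theta}
\theta:=(2\kappa^2-1)\beta(\tau)+1,
\end{equation}
where $\beta(\tau)$ is the Abrikosov constant of the lattice shape $\tau$:
\begin{itemize}
\item[(i)] \emph{if $\theta>0$, that is, $\kappa^2>\frac12(1-\frac1{\beta(\tau)})$,
the lattice is asymptotically stable;}
\item[(ii)] \emph{if $\theta<0$, that is, $\kappa^2<\frac12(1-\frac1{\beta(\tau)})$,
the lattice is unstable.}
\end{itemize}
For the static problem, the same threshold appears earlier in Dutour's thesis
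\cite{Dut}, which constructs the bifurcating solution by Lyapunov-Schmidt reduction
and determines its stability as a critical point of the energy. Non-periodic
perturbations are treated in \cite{ST2}. We know of no proof of the dynamical
statements (i) and (ii) other than that of \cite{ST}.

That proof starts from the expansion of the solution branch in \cite{TS}. It extends
the Hessian to a complex $4\times4$ matrix of operators and computes the lowest
eigenvalue to second order with the Feshbach-Schur map. It then obtains (i) from
$H^2$ estimates for the equation of the perturbation, and (ii) from a separate
Duhamel argument. We replace all of this by two observations.
\begin{enumerate}
\item In suitably scaled coordinates $(s,w,a)$, and up to a constant, the energy
converges in $C^2$ to
\[
\|Dw\|_2^2+\|\curl a+s^2q\|_2^2+\tfrac{\theta}{4}(s^2-1)^2,
\]
and the lattice converges to a point where all three squares vanish. So the lattice
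is a nondegenerate minimum if $\theta>0$ and a nondegenerate saddle if $\theta<0$.
\item By nondegeneracy, the excess energy $\Lambda$ of a nearby solution obeys
$\p_t\Lambda\le-c|\Lambda|$. Thus positive excess energy decays exponentially, which
gives (i), and negative excess energy grows exponentially, which gives (ii).
\end{enumerate}

The ingredients have a history. The first step uses Bogomol'nyi's identity
\cite{Bog}, applied to lattices in \cite{Dut}, and orders of magnitude that go back
to \cite{Abr}. The second step is the elementary, nondegenerate case of the
{\L}ojasiewicz-Simon method \cite{Sim}. That method was applied to superconductivity
by Feireisl and Tak\'a\v{c} \cite{FT}, and used to identify stable equilibria with
local minima by Absil and Kurdyka \cite{AK} (see also \cite{HM}). What is new here is
the shorter route they provide when combined. We use no result of \cite{ST} and no
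expansion of the branch. Besides the existence of the lattice, we quote only the
simplicity of the lowest Landau level and the standard local existence theorem for
semilinear parabolic equations.

\subsection{Gorkov-Eliashberg-Schmid equations}

The order parameter $\Psi$, the vector potential $A$ and the scalar potential $\Phi$
evolve on $\R^2$ by
\begin{equation}\label{GES}
\begin{cases}
\gamma(\p_t+i\Phi)\Psi=\Delta_A\Psi+\kappa^2(1-|\Psi|^2)\Psi,\\
\sigma(\p_tA+\nabla\Phi)=-\curl^*\curl A+j,\qquad j:=\Im(\bar\Psi\nabla_A\Psi).
\end{cases}
\end{equation}
Here $\kappa>0$, $\Re\gamma>0$, and $\sigma$ is a real positive definite $2\times2$
matrix. We write $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A\cdot\nabla_A$,
$\curl A=\p_1A_2-\p_2A_1$ and $\curl^*f=(\p_2f,-\p_1f)$. Setting the right-hand sides
equal to zero gives the Ginzburg-Landau equations.

\subsection{Gauge-periodic states}

Fix $\kappa$ and a shape $\tau$ with $\Im\tau>0$. For $b>0$ let $\cL_b$ be the lattice
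with basis $r(1,0)$, $r(\Re\tau,\Im\tau)$, where $r^2=2\pi/(b\Im\tau)$. Let
$\lan\cdot\ran$ be the average over a cell, and put $Jx=(-x_2,x_1)$ and
$A^0=\frac b2Jx$. As in \cite{ST}, a state with mean field $b$ and one flux quantum
per cell is written $(\Psi,A)=(\psi,A^0+\alpha)$, where
\begin{equation}\label{bc}
\psi(x+\nu)=e^{\frac{ib}2x\cdot J\nu}\psi(x),\qquad \alpha(x+\nu)=\alpha(x)
\end{equation}
for both basis vectors $\nu$. We record the state as $u=(\psi,\alpha)$, so the normal
state is $u=0$. Let $\cH$ be the real Hilbert space of $H^1_{\rm loc}$ pairs
satisfying \eqref{bc}, with
\[
\|u\|^2=\lan|\psi|^2+|\nabla_{A^0}\psi|^2+|\alpha|^2+|\nabla\alpha|^2\ran .
\]
The $L^2$ norm and the real $L^2$ inner product, also defined with $\lan\cdot\ran$,
are $\|\cdot\|_2$ and $(\cdot,\cdot)$. The space of perturbations in \cite{ST} is
\[
\cP=\{(\psi,\alpha)\in\cH:\ \divv\alpha=0,\ \lan\alpha\ran=0\}.
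\]
Since $H^1\subset L^4$, the energy
\begin{equation}\label{energy}
\E(u)=\tfrac12\big\lan|\nabla_A\psi|^2+(\curl A)^2
+\tfrac{\kappa^2}2(1-|\psi|^2)^2\big\ran
\end{equation}
is a continuous polynomial on $\cH$. In terms of its $L^2$-gradient $\E'$, the system
\eqref{GES} reads
\begin{equation}\label{flow}
\p_tu+(i\Phi\psi,\nabla\Phi)=-M\E'(u),\qquad
M=\operatorname{diag}(\gamma^{-1},\sigma^{-1}).
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a curve
$u\in C([0,T);\cH)\cap C^1((0,T);\cH)$ which satisfies \eqref{flow} for $t>0$, in the
sense of distributions in $x$, with some real periodic $\Phi(t)\in H^1_{\rm loc}$. No
gauge condition is imposed. Every $u_0\in\cP$ is the initial value of a solution on
$[0,\infty)$; see Appendix \ref{sec:cauchy}.

\subsection{Symmetries}

The energy is invariant under gauge transformations and magnetic translations,
\begin{align*}
T_\chi(\psi,\alpha)&=(e^{i\chi}\psi,\ \alpha+\nabla\chi),
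&&\chi\in H^2_{\rm loc}\text{ real and periodic},\\
S_h(\psi,\alpha)&=\big(e^{\frac{ib}2x\cdot Jh}\psi(x+h),\ \alpha(x+h)+bJh\big),
&&h\in\R^2.
\end{align*}
These are affine isomorphisms of $\cH$ whose linear parts preserve $\|\cdot\|_2$.
Hence they also preserve $\|\E'(u)\|_2$, which we take to be $+\infty$ if
$\E'(u)\notin L^2$. They bring any state to the usual normal form (see
\cite{Odeh,TS}):
\[
Nu:=S_hT_\chi u\in\cP,\qquad \chi=-\Delta^{-1}\divv\alpha,\qquad
h=b^{-1}J\lan\alpha\ran .
\]
Here $\Delta^{-1}$ acts on periodic functions of mean zero. The map $N:\cH\to\cP$ is
continuous, and it is the identity on $\cP$. The constant phases $T_\vartheta$,
$\vartheta\in\R$, act on $\cP$ by isometries.

\subsection{Abrikosov lattices}

Under the boundary conditions \eqref{bc}, the operator $-\Delta_{A^0}$ has compact
resolvent, and its lowest eigenvalue is $b$ and is simple \cite[Section 6]{TS}. Let
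$\psi_0$ be a corresponding eigenfunction with $\lan|\psi_0|^2\ran=1$. The Abrikosov
constant is
\[
\beta=\beta(\tau)=\lan|\psi_0|^4\ran ,
\]
which by scaling does not depend on $b$. The lattices in question are given by the
following known result \cite[Theorem 1.1]{TS}.

\begin{theorem}\label{thm:existence}
Let $\theta\ne0$. For $b$ near $\kappa^2$ with $(\kappa^2-b)\theta>0$, the
Ginzburg-Landau equations have a solution $u_b=(\psi_b,\alpha_b)\in\cP$ such that
$u_b\neq0$, and $\|u_b\|\to0$ as $b\to\kappa^2$.
\end{theorem}

This theorem serves only to name $u_b$. Our proof applies to any family of nonzero
solutions in $\cP$ that tends to $0$.

\subsection{Stability under gauge-periodic perturbations}

We measure the distance from a state $u\in\cH$ to the lattice by the continuous
function
\[
\rho(u)=\min_{\vartheta\in\R}\|Nu-T_\vartheta u_b\| .
\]

\begin{theorem}\label{thm:main}
Let $b$ be sufficiently close to $\kappa^2$, and let $u_b$ be as in Theorem
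\ref{thm:existence}.
\begin{enumerate}[(i)]
\item If $\kappa^2>\frac12(1-\frac1{\beta(\tau)})$, then $u_b$ is asymptotically
stable. More precisely, there are $\delta,c,C>0$ such that every solution with
$\rho(u(0))<\delta$ satisfies, on its whole interval of definition,
\[
\rho(u(t))\le Ce^{-ct}\rho(u(0)).
\]
\item If $\kappa^2<\frac12(1-\frac1{\beta(\tau)})$, then $u_b$ is unstable. More
precisely, there are $\delta_0>0$ and solutions with $u(0)\in\cP$ arbitrarily close
to $u_b$ such that $\rho(u(t))>\delta_0$ for some $t>0$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{ST}. The tubular neighbourhoods used there
are the sets $\{u\in\cP:\rho(u)<\delta\}$, and solutions are treated there as curves
in $\cP$. For such curves $Nu=u$, so (i) says that
$u(t)-T_{\vartheta(t)}u_b\to0$ exponentially in $H^1$ for suitable phases
$\vartheta(t)$. The escaping solutions in (ii) can also be chosen to stay in $\cP$
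(Remark \ref{rem:parity}). We insert $N$ in order to cover the solutions that leave
$\cP$ as well. They may do so by a change of gauge, or because the mean current in
\begin{equation}\label{mean}
\sigma\p_t\lan\alpha\ran=\lan j\ran,
\end{equation}
the average of the second equation in \eqref{GES}, need not vanish.

Section \ref{sec:proof} derives Theorem \ref{thm:main} from a statement on the
Hessian of $\E$, which is proved in Section \ref{sec:hessian}. The appendix
constructs global solutions of \eqref{GES}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Hessian}

Multiplying $\psi_b$ by a constant phase does not change $\rho$, so we may assume
that $\lan\bar\psi_0\psi_b\ran\ge0$. Then $u_b$ lies in the subspace
\[
\cQ=\{(\psi,\alpha)\in\cP:\ \lan\bar\psi_0\psi\ran\in\R\}.
\]
Let $L$ be the restriction of the bilinear form $d^2\E(u_b)$ to $\cQ$. We also regard
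it as a bounded operator $\cQ\to\cQ^*$. The next result is proved in Section
\ref{sec:hessian}.

\begin{theorem}\label{thm:hessian}
Let $\theta\neq0$ and let $b$ be sufficiently close to $\kappa^2$. Then
$\lan\bar\psi_0\psi_b\ran>0$, and $L:\cQ\to\cQ^*$ is invertible. If $\theta>0$, then
$L(v,v)\ge c\|v\|^2$ on $\cQ$ for some $c>0$. If $\theta<0$, then $L(v,v)<0$ for some
$v\in\cQ$.
\end{theorem}

For the rest of this section we fix such a $b$. The positive constants $c$ and $C$
may depend on it and may change from line to line.

\subsection{The energy inequality}

Let $\Lambda(u)=\E(u)-\E(u_b)$.

\begin{lemma}\label{lem:static}
There is $\delta_0>0$ such that every $u\in\cH$ with $\rho(u)\le\delta_0$ satisfies
\[
|\Lambda(u)|\le C\rho(u)^2,\qquad \rho(u)\le C\|\E'(u)\|_2,\qquad
\text{and, if }\theta>0,\quad\Lambda(u)\ge c\rho(u)^2.
\]
\end{lemma}

\begin{proof}
Choose $\vartheta$ so that $(\psi',\alpha')=T_\vartheta Nu$ is at distance $\rho(u)$
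from $u_b$. Then $\lan\bar\psi_0\psi'\ran$ is within $\rho(u)$ of the positive number
$\lan\bar\psi_0\psi_b\ran$, so a further change of phase of size $O(\rho(u))$ makes
it real. Thus the symmetries carry $u$ to a state $u_b+v$ with
\[
v\in\cQ,\qquad \rho(u)\le\|v\|\le C\rho(u).
\]
They preserve $\E$ and $\|\E'\|_2$. Since $d\E(u_b)=0$, Taylor's formula gives
\[
\Lambda(u)=\tfrac12L(v,v)+O(\|v\|^3),\qquad
\|\E'(u)\|_2\ge\|d\E(u_b+v)\|_{\cQ^*}\ge\|Lv\|_{\cQ^*}-C\|v\|^2 .
\]
For small $\delta_0$, all three claims now follow from Theorem \ref{thm:hessian}.
\end{proof}

\begin{lemma}\label{lem:dissipation}
Every solution satisfies $\p_t\E(u)\le-c\|\E'(u)\|_2^2$ for $t>0$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{flow} is in $L^2$, and hence so is $\E'(u)$.
Differentiating $\E(T_{s\chi}u)=\E(u)$ at $s=0$ gives
$(\E'(u),(i\chi\psi,\nabla\chi))=0$ for smooth periodic $\chi$. By density this
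extends to $\chi=\Phi\in H^1$. Therefore
\[
\p_t\E(u)=(\E'(u),\p_tu)=-(\E'(u),M\E'(u))\le-c\|\E'(u)\|_2^2,
\]
because $\Re\gamma^{-1}>0$ and $\sigma^{-1}$ is positive definite.
\end{proof}

Together the two lemmas show that, along any solution,
\begin{equation}\label{key}
\p_t\Lambda(u)\le-c\,|\Lambda(u)|\qquad
\text{whenever $t>0$ and $\rho(u(t))\le\delta_0$.}
\end{equation}

\subsection{Asymptotic stability}

Let $\theta>0$. On any interval $[0,t_1]$ on which $\rho(u(t))\le\delta_0$, Lemma
\ref{lem:static} and \eqref{key} give
\[
\rho(u(t))^2\le C\Lambda(u(t))\le Ce^{-ct}\Lambda(u(0))
\le C_1^2e^{-ct}\rho(u(0))^2,
\]
with $C_1\ge1$ independent of $u$ and $t_1$. If $\rho(u(0))<\delta:=\delta_0/(2C_1)$,
it follows that $\rho(u(t))\le\delta_0/2$ on that interval. By continuity,
$\rho(u(t))$ never reaches $\delta_0$, and the estimate holds at all times. This
proves (i). \qed

\subsection{Instability}

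Let $\theta<0$, and take $v\in\cQ$ with $L(v,v)<0$. For all small $\eta>0$ we have
$\Lambda(u_b+\eta v)<0$. Let $u$ be a global solution with $u(0)=u_b+\eta v$, and
suppose that $\rho(u(t))\le\delta_0$ for all $t$. Then \eqref{key} gives
$\p_t\Lambda\le c\Lambda$, so
\[
\Lambda(u(t))\le e^{ct}\Lambda(u(0))\to-\infty .
\]
This contradicts the bound $|\Lambda(u(t))|\le C\delta_0^2$ of Lemma
\ref{lem:static}, and proves (ii). \qed

\section{Estimates on the Hessian}\label{sec:hessian}

We now prove Theorem \ref{thm:hessian}. In this section constants are independent of
$b$, and all limits are taken as $b\to\kappa^2$.

\subsection{Rescaling}

The map $u(x)\mapsto b^{-1/2}u(b^{-1/2}x)$ carries $\cH$, $\cP$ and $\cQ$ onto the
corresponding spaces for $b=1$. From now on these letters, as well as $A^0$ and
$\psi_0$, refer to $b=1$, and $u_b$ denotes the rescaled solution. The energy becomes
$\frac{b^2}2E$ plus a constant, where
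\[
E(u)=\big\lan|\nabla_A\psi|^2+(\curl\alpha)^2+\tfrac{\kappa^2}2|\psi|^4
-(1+\mu)|\psi|^2\big\ran,\qquad \mu=\frac{\kappa^2}b-1\to0.
\]
Let $D_A=(\nabla_A)_1+i(\nabla_A)_2$. Since $[(\nabla_A)_1,(\nabla_A)_2]=-i\curl A$,
integration by parts gives Bogomol'nyi's identity
$\|\nabla_A\psi\|_2^2=\|D_A\psi\|_2^2+\lan|\psi|^2\curl A\ran$. Put $D=D_{A^0}$ and
$\alpha^\C=\alpha_1+i\alpha_2$. As $\curl A=1+\curl\alpha$, we obtain
\begin{equation}\label{bog}
E(u)=\|D\psi-i\alpha^\C\psi\|_2^2+\big\lan(\curl\alpha)^2+|\psi|^2\curl\alpha
+\tfrac{\kappa^2}2|\psi|^4-\mu|\psi|^2\big\ran .
\end{equation}

Write $\cQ=(\R\psi_0\oplus W)\times V$. Here $W$ consists of the $w$ with
$\lan\bar\psi_0w\ran=0$, and $V$ of the divergence-free periodic fields of mean zero,
both with the $H^1$ norm. We use two linear facts.
\begin{enumerate}[(a)]
\item $D\psi_0=0$, and $\|Dw\|_2$ is an equivalent norm on $W$. Indeed,
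$D^*D=-\Delta_{A^0}-1$ has compact resolvent and kernel $\C\psi_0$.
\item $\curl$ is an isomorphism from $V$ onto the space $L^2_0$ of real periodic
$L^2$ functions of mean zero, as one sees from Fourier series.
\end{enumerate}

\subsection{Size of the solution}

Write $u_b=(\e\psi_0,0)+y$, where $\e\ge0$ and $y=(\xi,\alpha)\in W\times V$. Both
$\e$ and $\|y\|$ tend to $0$. In the equation $dE(u_b)y=0$, move the contributions of
the cubic and quartic terms of \eqref{bog} to the right-hand side. This gives
\[
\|D\xi\|_2^2+\|\curl\alpha\|_2^2-\mu\|\xi\|_2^2\le C\|u_b\|^2\|y\| .
\]
By (a) and (b), for small $\mu$ we get $\|y\|\le C\|u_b\|^2\le C(\e^2+\|y\|^2)$, and
hence
\begin{equation}\label{size}
\|y\|\le C\e^2 .
\end{equation}
Since $u_b\ne0$, it follows that $\e>0$. This is the first claim of Theorem
\ref{thm:hessian}.

\subsection{The limiting energy}

Guided by \eqref{size}, we parametrize $\cQ$ by $z=(s,w,a)\in\R\times W\times V$
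through the linear isomorphism
\[
Bz=(\e s\psi_0+\e^2w,\ \e^2a),\qquad\text{and set}\quad F(z)=\e^{-4}E(Bz).
\]
Then $z_b:=B^{-1}u_b=(1,w_b,a_b)$ is a critical point of $F$, and it stays bounded by
\eqref{size}. With $\varphi=s\psi_0+\e w$ and $m=\mu/\e^2$, formula \eqref{bog}
becomes
\[
F(z)=\|Dw-i\e a^\C\varphi\|_2^2+\big\lan(\curl a)^2+|\varphi|^2\curl a
+\tfrac{\kappa^2}2|\varphi|^4\big\ran-\mu\|w\|_2^2-ms^2 .
\]
Apart from its last term, this is a continuous polynomial in $(\e,\mu,z)$. Let $G_m$
be the functional obtained by setting $\e=\mu=0$ and keeping the last term. Then
\begin{equation}\label{conv}
F-G_m\to0\quad\text{in $C^2$ on bounded sets.}
\end{equation}
The function $q=\frac12(|\psi_0|^2-1)$ lies in $L^2_0$, and
$\|q\|_2^2=\frac14(\beta-1)$. We use $\lan\curl a\ran=0$ to complete the square.
Since $\frac{\kappa^2}2\beta-\frac14(\beta-1)=\frac\theta4$, the result is
\begin{equation}\label{G}
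G_m(z)=\|Dw\|_2^2+\|\curl a+s^2q\|_2^2+\tfrac\theta4s^4-ms^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
By \eqref{conv}, $dG_m(z_b)\to0$. In view of (a) and (b), the derivatives in $w$, $a$
and $s$ give in turn
\[
w_b\to0,\qquad \|\curl a_b+q\|_2\to0,\qquad 4(\curl a_b+q,q)+\theta-2m\to0 .
\]
Hence $m\to\theta/2$ and $z_b\to z_*:=(1,0,a_*)$, where $a_*\in V$ solves
$\curl a_*=-q$. By \eqref{conv} again, $d^2F(z_b)\to d^2G_{\theta/2}(z_*)$ in norm.
Now
\[
G_{\theta/2}(z)+\tfrac\theta4=\|Dw\|_2^2+\|\curl a+s^2q\|_2^2+\tfrac\theta4(s^2-1)^2,
\]
and each of the three squares vanishes at $z_*$. Therefore
\begin{equation}\label{limit}
\tfrac12\,d^2G_{\theta/2}(z_*)(z,z)=\|Dw\|_2^2+\|\curl a+2sq\|_2^2+\theta s^2 .
\end{equation}
By (b), we may use $(s,w,\curl a+2sq)\in\R\times W\times L^2_0$ as coordinates, and in
them this form is diagonal. By (a), it is invertible when $\theta\ne0$ and coercive
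when $\theta>0$. When $\theta<0$, it is negative at $z=(1,0,2a_*)$. Each of these
properties is open in the operator norm, so it is shared by $d^2F(z_b)$ for $b$ close
to $\kappa^2$. Finally, $L$ is obtained from $d^2F(z_b)$ by a linear isomorphism and
multiplication by a positive number, and both operations preserve the three
properties.
\end{proof}

\begin{remark}\label{rem:parity}
The escaping solutions in Theorem \ref{thm:main}(ii) can be taken in $\cP$ for all
times. To see this we use, as in \cite{ST2}, the reflection
$R(\psi,\alpha)(x)=(\pm\psi(-x),-\alpha(-x))$, with the sign chosen so that $R$ fixes
$\psi_0$. It is a symmetry of $E$ and of \eqref{GES}. Acting on the coordinates $z$,
it fixes $z_*$, because $q$ is even. Thus $z_b$ and $Rz_b$ are critical points of $F$
that both tend to $z_*$. On a fixed small ball about $z_*$, the form $d^2F$ is
uniformly close to the invertible form $d^2G_{\theta/2}(z_*)$, so $dF$ is injective
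there. Hence $Ru_b=u_b$. The negative direction $v=B(1,0,2a_*)$ is also fixed by $R$.
By uniqueness for \eqref{parabolic} below, so is the solution of that equation
starting at $u_b+\eta v$. Its component $\alpha(t)$ is then odd and divergence-free,
so $u(t)\in\cP$. If solutions are required to be $C^1$ up to the initial time, start
this one at a small positive time.
\end{remark}

\appendix

\section{Existence of global solutions}\label{sec:cauchy}

The following fact is standard, and \cite{ST} likewise relies on parabolic existence
theory. We include a proof that covers general $\gamma$ and $\sigma$, in the original
variables.

\begin{proposition}
For each $u_0\in\cP$ there is a solution on $[0,\infty)$ with $u(0)=u_0$ and
$\divv\alpha(t)=0$.
\end{proposition}

\begin{proof}
We use the following result \cite[Theorems 3.3.3, 3.3.4 and 3.5.2]{Hen}. Let $K$ be a
sectorial operator on a Banach space $X$, let $Y$ be one of its fractional power
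spaces of order in $[0,1)$, and let $f:Y\to X$ be Lipschitz on bounded sets. Then for
each $u_0\in Y$ the equation
\begin{equation}\label{parabolic}
\p_tu+Ku=f(u)
\end{equation}
has a unique maximal solution $u\in C([0,T);Y)\cap C^1((0,T);Y)$ with $u(0)=u_0$ and
with $u(t)$ in the domain of $K$ for $t>0$. If $T<\infty$, then $u$ is unbounded in
$Y$.

Let $\Pi=1-\nabla\Delta^{-1}\divv$, and choose
$\Phi=\Delta^{-1}\divv\sigma^{-1}(\Delta\alpha+j)$. For divergence-free $\alpha$, the
system \eqref{GES} then takes the form \eqref{parabolic}, with
\begin{align*}
Ku&=\big(-\gamma^{-1}\Delta_{A^0}\psi,\ -\Pi\sigma^{-1}\Delta\alpha\big),\\
f(u)&=\big(\gamma^{-1}[-2i\alpha\cdot\nabla_{A^0}\psi-|\alpha|^2\psi
+\kappa^2(1-|\psi|^2)\psi]-i\Phi\psi,\ \Pi\sigma^{-1}j\big).
\end{align*}
Let $X^s$ be the space of $H^s$ pairs satisfying \eqref{bc} and $\divv\alpha=0$. The
operator $K$ is diagonal in the basis formed by the eigenfunctions of
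$-\Delta_{A^0}$ and the divergence-free Fourier modes. On the former it is
$\gamma^{-1}$ times the eigenvalue, and on a mode of frequency $k$ it is
$Jk\cdot\sigma^{-1}Jk\asymp|k|^2$. So $K$ is sectorial on $X=X^{-1/2}$, with domain
$X^{3/2}$, and its fractional power space of order $3/4$ is $Y=X^1$.

In two dimensions, multiplication is bounded from $L^2\times H^1$ to
$L^{4/3}\subset H^{-1/2}$. For $u\in Y$ this gives $j\in H^{-1/2}$, then
$\Phi\in L^2$, and then $f(u)\in X$. Thus $f:Y\to X$ is a continuous polynomial, and
the quoted result applies. For $t>0$ we have $\psi\in H^{3/2}\subset L^\infty$, so
$j\in L^2$. The second component of \eqref{parabolic} then gives $\alpha\in H^2$,
whence $\Phi\in H^1$. So $u$ is a solution in our sense.

By Lemma \ref{lem:dissipation} and \eqref{energy}, the norms $\|\nabla_A\psi\|_2$,
$\|\psi\|_{L^4}$ and $\|\curl\alpha\|_2$ are bounded on $[0,T)$. Hence $\lan j\ran$ is
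bounded, and \eqref{mean} gives $\|\alpha\|_{H^1}\le C(1+t)$. Finally,
$\|\nabla_{A^0}\psi\|_2\le\|\nabla_A\psi\|_2+\|\alpha\|_{L^4}\|\psi\|_{L^4}$.
Therefore $\|u(t)\|\le C(1+t)$, and $T=\infty$.
\end{proof}

\end{document}
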